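\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short construction of the $\SO^*(2N)$ coherent intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
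\noindent
Girelli and Sellaroli showed that the $\SU(2)$ intertwiners with $N$ legs carry a representation of $\SO^*(2N)$, whose coherent states describe families of polyhedra. We give a short, self-contained proof. We label the Gaussian intertwiners by $2N\times N$ matrices, in such a way that their scalar product is visibly invariant and the group acts by matrix multiplication. This requires no integration of a Lie algebra representation, no metaplectic representation and no Howe duality. The expectation values are read off from the same scalar product, and the polyhedra from the eigenspaces of one matrix.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the spinorial approach to loop quantum gravity, an intertwiner with $N$ legs is an $\SU(2)$ invariant state of $2N$ harmonic oscillators \cite{GL}. Its observables are built from quadratic operators $E_{ab}$, $F_{ab}$, $\widetilde F_{ab}$. Freidel and Livine studied the group $\Un(N)$ generated by the $E_{ab}$, together with its coherent states \cite{FL1,FL2}. The full algebra was treated by Girelli and Sellaroli \cite{GS,thesis}, whose main result has four parts.
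\begin{enumerate}
\item The operators $E_{ab},F_{ab},\widetilde F_{ab}$ generate an irreducible unitary representation of $\SO^*(2N)$ on the intertwiner space (Proposition \ref{prop:rep} below).
\item Its Perelomov coherent states are labelled by the antisymmetric matrices $\zeta$ with $\zeta^*\zeta<\one$. Their scalar products, matrix elements and area statistics have closed forms (Propositions \ref{prop:cs}--\ref{prop:area}).
\item $\SO^*(2N)$ is the group of those Bogoliubov transformations in $\Sp(4N,\R)$ which respect the $\SU(2)$ symmetry, and the coherent states are its squeezed vacua (Proposition \ref{prop:bog}).
\item If $\zeta$ has rank $2k$, the expectation values describe $k$ closed polyhedra, which cannot be merged into one. They are unique if their total areas are distinct, and otherwise come in continuous families (Propositions \ref{prop:spinors}--\ref{prop:nogo}).
\end{enumerate}
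Our purpose is to prove all four with as little machinery as possible.

\medskip

Three routes to the representation are known. In \cite{GS} the Lie algebra is identified from its commutators, and the group is made to act through a triangular decomposition in $\SO(2N,\C)$, integrability being taken for granted. The matrix elements, the area distribution and the ambiguity of the polyhedra then need a Gaussian integral with sources, a commutator recursion and a block by block analysis, respectively. A second route is to construct the metaplectic representation, restrict it to the dual pair $(\SU(2),\SO^*(2N))$ and invoke Howe's duality theorem \cite{Howe,Todorov,BJMM}. A third is to build an abstract representation from a power of the kernel $\det(\one-\omega^*\zeta)$, after deciding which powers are positive definite \cite{Berezin,FK}. It must then be identified with the intertwiner space.

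\medskip

We keep the basic idea of the third route, that a map preserving the scalar products of a total set of vectors is an isometry, and apply it directly to intertwiners. The group $\SO^*(2N)$ is defined by a symmetric form $S$ and a Hermitian form $\eta$. To each $2N\times N$ matrix $Z$ which is null for $S$ and positive for $\eta$ we attach a Gaussian intertwiner $|Z)$, and we find
\[
(Z'|Z)=\frac{1}{\det(Z'^*\eta Z)}.
\]
These vectors span the intertwiner space, essentially because any two vectors of $\C^N$ lie in a plane. Hence $|Z)\mapsto|gZ)$ is unitary, and the group law is the associativity of the matrix product. Besides linear algebra and basic Hilbert space theory, we only use two standard Gaussian integrals and the rule for coupling two spins to zero.

\medskip

The simplification lies in this arrangement, and the ingredients are classical. Gaussian vectors and invariant kernels are treated at length in \cite{Neretin}, the use of rectangular matrices as homogeneous coordinates goes back at least to Hua \cite{Hua}, and the irreducibility argument is the usual one for such kernels \cite{Kobayashi}. Gaussian integrals were applied to $\SU(2)$ invariants by Bargmann \cite{Bargmann}; see also \cite{BL}. Lemma \ref{lem:total} is a form of the first fundamental theorem of invariant theory. Its proof borrows Weyl's idea of reducing the number of vectors \cite{Weyl}, and the role given to two-legged intertwiners in \cite{FL1,FL2}. The normal form in Lemma \ref{lem:normal} is due to Hua and Youla \cite{Hua,Youla}. Both lemmas are proved here.

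In Section \ref{sec:review} we fix the notation for polyhedra and intertwiners. In Section \ref{sec:gauss} we prove the two facts that we need about Gaussian intertwiners. In Section \ref{sec:main} we deduce the four statements above. Two short matrix calculations are placed in the appendices.

\section{Polyhedra and intertwiners: a review}\label{sec:review}

We follow the conventions of \cite{GS} and take $N\ge2$, since for $N=1$ the vacuum is the only intertwiner. The adjoint of a matrix is denoted by $*$, and that of an operator by $\dagger$.

\subsection{Spinors and polyhedra}

For a spinor $|z\ra=(p,q)^\tp\in\C^2$ we write $\la z|=(\ov p,\ov q)$ and $[z|=(q,-p)$. Given $N$ spinors, the identity $|z_a\ra\la z_a|=\frac12\la z_a|z_a\ra\one_2+\vec V_a\cdot\vec\sigma$, with $\vec\sigma$ the Pauli matrices, defines vectors $\vec V_a\in\R^3$. They satisfy
\begin{equation}\label{eq:normals}
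|\vec V_a|=\tfrac12e_{aa},\qquad
\vec V_a\cdot\vec V_b=\tfrac12e_{ab}e_{ba}-\tfrac14e_{aa}e_{bb},\qquad e_{ab}=\la z_a|z_b\ra .
\end{equation}
These vectors add up to zero exactly when $\sum_a|z_a\ra\la z_a|=\Lambda\one_2$ for some $\Lambda$, which then equals $\sum_a|\vec V_a|$. We call such a closed family of normals, up to rotation, a (possibly degenerate) \textit{polyhedron} of total area $\Lambda$. The name comes from Minkowski's reconstruction theorem \cite{BDS}.

\subsection{Oscillators and intertwiners}

Let $\rd\mu(x)=\pi^{-N}e^{-x^*x}\rd^{2N}x$ on $\C^N$. We realize the Fock space $\cF$ as the space of entire functions $f(x,y)$ on $\C^N\times\C^N$ which are square integrable for $\rd\mu(x)\rd\mu(y)$ \cite{Bargmann}. The monomials form an orthogonal basis, evaluation at a point is continuous, the vacuum $|0\ra$ is the function $1$, and the oscillators are
\begin{equation}
A_a^\dagger=x_a,\qquad B_a^\dagger=y_a,\qquad A_a=\partial/\partial x_a,\qquad B_a=\partial/\partial y_a .
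\end{equation}
The two integrals that we need are, for $p,q\in\C^N$ and a matrix $C$ of operator norm $\|C\|<1$,
\begin{equation}\label{eq:gauss}
\int\rd\mu(y)\,\ov{e^{y^\tp p}}\,e^{y^\tp q}=e^{p^*q},\qquad
\int\rd\mu(x)\,e^{x^*Cx}=\frac1{\det(\one-C)} .
\end{equation}

An element $h\in\SU(2)$ acts on all the legs at once by $(x_a,y_a)\mapsto(x_a,y_a)h$. The \textit{intertwiner space} $\cH_N\subset\cF$ consists of the invariant functions. Its observables are generated by
\begin{equation}
E_{ab}=A_a^\dagger A_b+B_a^\dagger B_b+\delta_{ab},\qquad
F_{ab}=B_aA_b-A_aB_b,\qquad
\widetilde F_{ab}=B_a^\dagger A_b^\dagger-A_a^\dagger B_b^\dagger .
\end{equation}
The area of the leg $a$ is $\cA_a=\frac12(E_{aa}-1)$, which is half the degree in $(x_a,y_a)$, and the total area is $\cA=\sum_a\cA_a$. Invariant functions are even because $-\one_2\in\SU(2)$. Hence $\cH_N=\bigoplus_{J=0}^\infty\cH_N^J$, where $\cH^J_N$ is the space of invariant polynomials which are homogeneous of degree $2J$.

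The homogeneous polynomials of degree $2j$ on one leg form the representation of spin $j$. Two spins contain a singlet only if they are equal, and then they contain exactly one. Therefore
\begin{equation}\label{eq:twolegs}
\cH_2^J=\C\,(y_1x_2-x_1y_2)^J .
\end{equation}

\section{Gaussian intertwiners}\label{sec:gauss}

For an antisymmetric $N\times N$ matrix $\zeta$ we set $\widetilde F_\zeta=\sum_{a,b}\zeta_{ab}\widetilde F_{ab}$ and
\begin{equation}
\psi_\zeta=\exp\big(\tfrac12\widetilde F_\zeta\big)|0\ra=e^{y^\tp\zeta x}=\sum_{J}\psi_\zeta^J,\qquad \psi^J_\zeta=\frac{(y^\tp\zeta x)^J}{J!}.
\end{equation}
This function is $\SU(2)$ invariant, since $y^\tp\zeta x$ is a combination of the determinants $y_ax_b-x_ay_b$. Let
\begin{equation}
\Omega_N=\{\zeta\in M_N(\C)\;|\;\zeta^\tp=-\zeta,\ \zeta^*\zeta<\one\}.
\end{equation}

\begin{lemma}[Scalar product]\label{lem:overlap}
The function $\psi_\zeta$ has finite norm exactly when $\zeta\in\Omega_N$. The map $\zeta\mapsto\psi_\zeta$ from $\Omega_N$ to $\cH_N$ is holomorphic, and
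\[
\la\psi_\omega|\psi_\zeta\ra=\det(\one-\omega^*\zeta)^{-1}.
\]
\end{lemma}

\begin{proof}
Integrating over $y$ with \eqref{eq:gauss} leaves $\int\rd\mu(x)\,e^{x^*\omega^*\zeta x}$. For $\omega=\zeta$ the integrand is positive, and the integral is finite exactly when $\zeta^*\zeta<\one$. For $\omega,\zeta\in\Omega_N$ the double integral thus converges absolutely, by the Cauchy--Schwarz inequality, and \eqref{eq:gauss} gives its value.

If $\|\zeta\|\le r<\rho<1$, then $\|\psi^J_\zeta\|\le(r/\rho)^J\|\psi_{\rho\zeta/r}\|\le(r/\rho)^J(1-\rho^2)^{-N/2}$. So $\sum_J\psi^J_\zeta$ is a locally uniformly convergent series of polynomials in $\zeta$, and is holomorphic.
\end{proof}

An oscillator has norm at most $\sqrt{m+1}$ in degree $m$. The last estimate therefore also shows that any polynomial in the oscillators can be applied to $\psi_\zeta$.

\begin{lemma}[Completeness]\label{lem:total}
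As $\zeta$ ranges over $\Omega_N$, the $\psi_\zeta^J$ span $\cH_N^J$, and the $\psi_\zeta$ span a dense subspace of $\cH_N$.
\end{lemma}

\begin{proof}
Let $f\in\cH_N^J$ be orthogonal to all the $\psi^J_\zeta$, and in particular to $(y_1x_2-x_1y_2)^J$. The monomials of $f$ which involve only the legs $1$ and $2$ add up to an element of $\cH^J_2$, which is still orthogonal to this power. By \eqref{eq:twolegs} it is zero. In other words $f(x,y)=0$ whenever $x,y\in\C^2\oplus0$.

For $U\in\Un(N)$, the substitution $(x,y)\mapsto(Ux,Uy)$ is unitary on $\cH_N^J$ and permutes the $\psi^J_\zeta$. Hence the same conclusion holds for $f(Ux,Uy)$. But any two vectors lie in some plane $U(\C^2\oplus0)$, so $f=0$.

The second claim follows from the first, because
\begin{equation}\label{eq:fourier}
\psi_\zeta^J=\int_0^{2\pi}\frac{\rd\theta}{2\pi}\,e^{-iJ\theta}\,\psi_{e^{i\theta}\zeta}
\end{equation}
belongs to the closed span of the Gaussian intertwiners.
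\end{proof}

\section{The $\SO^*(2N)$ representation and its coherent states}\label{sec:main}

\subsection{The group and its generators}

In terms of $N\times N$ blocks, let
\begin{equation}\label{eq:group}
S=\begin{pmatrix}0&\one\\ \one&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}-\one&0\\0&\one\end{pmatrix},\qquad
\SO^*(2N)=\left\{g=\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}\;\middle|\;g^\tp Sg=S,\ \ g^*\eta g=\eta\right\}.
\end{equation}
The condition $\det g=1$ is automatic\footnote{From $g^{-1}=Sg^\tp S$ we get $g\left(\begin{smallmatrix}g_{22}^\tp&0\\ g_{21}^\tp&\one\end{smallmatrix}\right)=\left(\begin{smallmatrix}\one&g_{12}\\0&g_{22}\end{smallmatrix}\right)$. Now take determinants, noting that $g_{22}^*g_{22}=\one+g_{12}^*g_{12}$ is invertible.}. The matrices $\mathrm{diag}(U,\ov U)$ with $U$ unitary form the subgroup $\Un(N)$. The complexified Lie algebra $\so^*(2N)_\C$ consists of the matrices
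\begin{equation}\label{eq:X}
X=\begin{pmatrix}\kappa&\beta\\ \gamma&-\kappa^\tp\end{pmatrix},\qquad\beta^\tp=-\beta,\quad\gamma^\tp=-\gamma .
\end{equation}

We regard $A,B,A^\dagger,B^\dagger$ as columns of length $N$ and collect them in a $2N\times2$ array,
\begin{equation}
\Psi=(\Psi_1,\Psi_2)=\begin{pmatrix}B&-A\\A^\dagger&B^\dagger\end{pmatrix}.
\end{equation}
As is customary for oscillator realizations \cite{Todorov}, all the generators are then contained in one bilinear expression,
\begin{equation}\label{eq:Xhat}
\widehat X:=\Psi_2^\tp SX\Psi_1=\sum_{a,b}\Big(\kappa_{ab}E_{ab}+\tfrac12\beta_{ab}\widetilde F_{ab}+\tfrac12\gamma_{ab}F_{ab}\Big).
\end{equation}
Note that the coefficient of $\kappa_{ab}$ comes out as $A_bA_a^\dagger+B_a^\dagger B_b$, which accounts for the term $\delta_{ab}$ in $E_{ab}$. Finally, differentiating $e^{y^\tp\zeta x}$ gives
\begin{equation}\label{eq:Psipsi}
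\Psi_1\psi_\zeta=Z_\zeta\,x\,\psi_\zeta,\qquad\Psi_2\psi_\zeta=Z_\zeta\,y\,\psi_\zeta,\qquad\text{with } Z_\zeta:=\begin{pmatrix}\zeta\\ \one\end{pmatrix}.
\end{equation}

\subsection{Coherent states from frames}

\subsubsection{Constructing the representation}

\begin{definition}
A \emph{frame} is a $2N\times N$ matrix $Z=\left(\begin{smallmatrix}P\\Q\end{smallmatrix}\right)$ with $Z^\tp SZ=0$ and $Z^*\eta Z>0$. Its intertwiner is
\begin{equation}\label{eq:frame}
|Z)=\frac{1}{\det Q}\,\psi_{PQ^{-1}} .
\end{equation}
\end{definition}

This makes sense: $Q^*Q>P^*P$ forces $Q$ to be invertible, so that $Z=Z_\zeta Q$ with $\zeta=PQ^{-1}$, and the two conditions then say precisely that $\zeta\in\Omega_N$. If $Z'=Z_\omega Q'$ is a second frame, we have $Z'^*\eta Z=Q'^*(\one-\omega^*\zeta)Q$, and Lemma \ref{lem:overlap} becomes
\begin{equation}\label{eq:key}
(Z'|Z)=\det(Z'^*\eta Z)^{-1}.
\end{equation}

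\begin{proposition}[The representation]\label{prop:rep}
The formula $\pi(g)|Z)=|gZ)$ defines a strongly continuous irreducible unitary representation of $\SO^*(2N)$ on $\cH_N$. Its generators are the operators \eqref{eq:Xhat}: if $X\in\so^*(2N)$ and $f$ is a Gaussian intertwiner or an intertwiner of fixed total area, then
\[
\frac{\rd}{\rd\tau}\,\pi(e^{\tau X})f\,\Big|_{\tau=0}=\widehat Xf .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:group}, $g$ permutes the frames and leaves \eqref{eq:key} unchanged. The assignment $\sum_ic_i|Z_i)\mapsto\sum_ic_i|gZ_i)$ therefore preserves norms, so it is well defined, and by Lemma \ref{lem:total} it extends to a unitary operator $\pi(g)$ on $\cH_N$. The group law and the continuity in $g$ hold on each $|Z)$, hence on every vector.

For the generators, write $XZ_\zeta=\left(\begin{smallmatrix}\dot P\\ \dot Q\end{smallmatrix}\right)$. Using \eqref{eq:Psipsi} and $\Psi_2^\tp S=(y^\tp,-\partial_x^\tp)$ we find
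\begin{equation}\label{eq:derivative}
\widehat X\psi_\zeta=y^\tp\dot Px\,\psi_\zeta-\partial_x^\tp\big(\dot Qx\,\psi_\zeta\big)
=\big(y^\tp(\dot P-\zeta\dot Q)x-\tr\dot Q\big)\psi_\zeta
=\frac{\rd}{\rd\tau}\,|e^{\tau X}Z_\zeta)\Big|_{\tau=0}.
\end{equation}
The last step is the derivative of \eqref{eq:frame} at $P=\zeta$, $Q=\one$, which exists in norm by Lemma \ref{lem:overlap}. Differentiating under the integral \eqref{eq:fourier} gives the claim for the $\psi^J_\zeta$, which span $\cH_N^J$.

For irreducibility, take $g=\mathrm{diag}(e^{i\theta}\one,e^{-i\theta}\one)$. It sends $\psi_\zeta$ to $e^{iN\theta}\psi_{e^{2i\theta}\zeta}$, so it acts as $e^{i\theta(2\cA+N)}$. The projector onto a closed invariant subspace commutes with these operators, and thus preserves the line $\cH_N^0=\C|0\ra$. Hence the vacuum lies in the subspace or in its orthogonal complement. By Lemma \ref{lem:total}, it remains to see that the orbit of the vacuum contains a multiple of each $\psi_\zeta$. Let
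\begin{equation}\label{eq:gzeta}
g_\zeta=(\one+Y)(\one-Y^2)^{-1/2},\qquad Y=\begin{pmatrix}0&\zeta\\ \zeta^*&0\end{pmatrix}.
\end{equation}
Changing $Y$ into $-Y$ inverts $g_\zeta$. Since $Y^\tp S=-SY$ and $Y^*\eta=-\eta Y$, it follows that $g_\zeta\in\SO^*(2N)$. The second block column of $g_\zeta$ is $g_\zeta Z_0=Z_\zeta(\one-\zeta^*\zeta)^{-1/2}$, so that $\pi(g_\zeta)|0\ra=\det(\one-\zeta^*\zeta)^{1/2}\psi_\zeta$.
\end{proof}

\subsubsection{The Perelomov coherent states}

The Perelomov coherent states \cite{Perelomov} are the vectors in the orbit of the vacuum, taken up to a phase. We have just computed them.

\begin{proposition}[Coherent states]\label{prop:cs}
The coherent states are in one-to-one correspondence with $\Omega_N\cong\SO^*(2N)/\Un(N)$, and
\[
|\zeta\ra:=\pi(g_\zeta)|0\ra=\det(\one-\zeta^*\zeta)^{\frac12}\exp\big(\tfrac12\widetilde F_\zeta\big)|0\ra,\qquad
\la\omega|\zeta\ra=\frac{\det(\one-\omega^*\omega)^{\frac12}\det(\one-\zeta^*\zeta)^{\frac12}}{\det(\one-\omega^*\zeta)} .
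\]
Up to a phase, $\pi(g)|\zeta\ra$ is the coherent state with label $(g_{11}\zeta+g_{12})(g_{21}\zeta+g_{22})^{-1}$.
\end{proposition}

\begin{proof}
The scalar product is Lemma \ref{lem:overlap}, and the transformation law is \eqref{eq:frame} for the frame $gZ_\zeta$. Distinct labels give distinct rays, as $\psi_\zeta=1+y^\tp\zeta x+\dotsb$. So $g$ fixes the ray of the vacuum exactly when $g_{12}=0$, which by \eqref{eq:group} means $g\in\Un(N)$.
\end{proof}

\subsubsection{Matrix elements and area statistics}\label{sec:expect}

The generators, and the exponentials of the area operators, act by moving the label of a state. Their matrix elements are therefore already contained in the scalar product \eqref{eq:key}.

\begin{proposition}[Matrix elements]\label{prop:matrix}
With $R=(\one-\omega^*\zeta)^{-1}$,
\[
\frac{\la\omega|E_{ab}|\zeta\ra}{\la\omega|\zeta\ra}=(\one+2\omega^*\zeta R)_{ab},\qquad
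\frac{\la\omega|F_{ab}|\zeta\ra}{\la\omega|\zeta\ra}=2(\zeta R)_{ab},\qquad
\frac{\la\omega|\widetilde F_{ab}|\zeta\ra}{\la\omega|\zeta\ra}=2(R\,\ov\omega)_{ab}.
\]
\end{proposition}

\begin{proposition}[Area statistics]\label{prop:area}
Let $n=\zeta^*\zeta(\one-\zeta^*\zeta)^{-1}$. In the state $|\zeta\ra$ we have, for $|s|\le1$,
\begin{equation}\label{eq:genfun}
\la s^{\cA}\ra=\det\big(\one+(1-s)n\big)^{-1},\qquad\la s^{2\cA_a}\ra=\big(1+(1-s)n_{aa}\big)^{-2}.
\end{equation}
Consequently
\[
\la\cA_a\ra=n_{aa},\qquad\Var(\cA_a)=\tfrac12n_{aa}(n_{aa}+1),\qquad\la\cA\ra=\tr n,\qquad\Var(\cA)=\tr(n^2+n).
\]
If $\zeta$ has rank $2k>0$, then
\begin{equation}\label{eq:cv}
\frac1{2k}\le\frac{\Var(\cA)}{\la\cA\ra^2}-\frac1{\la\cA\ra}\le\frac12 .
\end{equation}
If $\zeta$ has rank $2$, the total area equals $J$ with probability $(J+1)\det(\one-\zeta^*\zeta)\big(\frac12\tr\zeta^*\zeta\big)^J$.
\end{proposition}

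Both propositions are proved in Appendix \ref{app:expect}. The distribution for rank $2$ appears in \cite{BGHY,GS}, while \eqref{eq:genfun} determines it for any rank. By \eqref{eq:cv}, every limiting value of the coefficient of variation at large area lies in $[1/\sqrt{2k},1/\sqrt2]$, which refines the interval $(0,1]$ given in \cite{GS}.

\subsubsection{$\SO^*(2N)$ as a group of Bogoliubov transformations}

A Bogoliubov transformation is a linear map of the span of the $4N$ operators $A_a,B_a,A_a^\dagger,B_a^\dagger$ which preserves commutators and adjoints. These maps form the group $\Sp(4N,\R)$. A squeezed vacuum is a normalizable function $e^{q(x,y)}$, with $q$ a quadratic form. We say that a transformation respects the $\SU(2)$ symmetry if it commutes with the $\SU(2)$ action\footnote{It would not be enough to ask that the new vacuum be invariant, since all of $\Un(2N)\subset\Sp(4N,\R)$ leaves the vacuum unchanged.}.

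\begin{proposition}\label{prop:bog}
The Bogoliubov transformations which commute with $\SU(2)$ are exactly the maps $\Psi\mapsto g\Psi$ with $g\in\SO^*(2N)$. They are implemented by $\pi$: on the span of the coherent states,
\begin{equation}\label{eq:implement}
\pi(g)^{-1}\,\widehat X\,\pi(g)=(g\Psi_2)^\tp SX(g\Psi_1),
\end{equation}
and $\pi(g)|0\ra$ is the vacuum of the oscillators $g^{-1}\Psi$. Up to normalization, the $\SU(2)$ invariant squeezed vacua are exactly the states $|\zeta\ra$.
\end{proposition}

\begin{proof}
Under $h\in\SU(2)$ the row $(A_a^\dagger,B_a^\dagger)$ is multiplied by $h$ and the row $(A_a,B_a)$ by $\ov h$, so that $(B_a,-A_a)$ is multiplied by $h$. Thus $\Psi\mapsto\Psi h$. By Schur's lemma, the linear maps commuting with this action are $\Psi\mapsto g\Psi$ with $g\in M_{2N}(\C)$. Entries in the same column of $\Psi$ commute, while
\[
[\Psi_{i1},\Psi_{j2}]=S_{ij},\qquad(\Psi_{i1})^\dagger=(S\eta\Psi_2)_i .
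\]
Commutators are therefore preserved exactly when $gSg^\tp=S$, that is $g^\tp Sg=S$. Adjoints are preserved exactly when $\ov gS\eta=S\eta g$. Since the first condition gives $\ov gS=S(g^*)^{-1}$, the second one becomes $g^*\eta g=\eta$. These are the two equations in \eqref{eq:group}.

To obtain \eqref{eq:implement}, differentiate $\pi(g)^{-1}\pi(e^{\tau X})\pi(g)=\pi(e^{\tau g^{-1}Xg})$ and use $Sg^{-1}=g^\tp S$. Next, write $gZ_0=Z_\zeta Q$, so that $\pi(g)|0\ra$ is proportional to $\psi_\zeta$. The upper block of $g^{-1}Z_\zeta=Z_0Q^{-1}$ vanishes. By \eqref{eq:Psipsi}, $\psi_\zeta$ is then killed by the upper $N$ rows of $g^{-1}\Psi$, which are the new annihilation operators.

Finally, $e^q$ is invariant exactly when $q\in\cH^1_N$. By Lemma \ref{lem:total} this means $q=y^\tp\zeta x$ with $\zeta$ antisymmetric, and by Lemma \ref{lem:overlap} normalizability means $\zeta\in\Omega_N$.
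\end{proof}

Written out in components, $\Psi\mapsto g\Psi$ is the embedding of $\SO^*(2N)$ in $\Sp(4N,\R)$ given in \cite{GS}.

\subsection{Semi-classical limit}

\subsubsection{From the state to the spinors}

The geometric content of $|\zeta\ra$ follows from a lemma of linear algebra, proved in Appendix \ref{app:normal}. We denote by $\Sp(2\mu)$ the compact symplectic group, made of the unitary matrices $W$ with $W\epsilon^{\oplus\mu}W^\tp=\epsilon^{\oplus\mu}$, where $\epsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In particular $\Sp(2)=\SU(2)$.

\begin{lemma}[Normal form]\label{lem:normal}
Every antisymmetric matrix can be written as
\[
\zeta=UMU^\tp,\qquad U\in\Un(N),\qquad M=\lambda_1\epsilon\oplus\dotsb\oplus\lambda_k\epsilon\oplus0_{N-2k},\qquad\lambda_1\ge\dotsb\ge\lambda_k>0 .
\]
The $\lambda_\alpha^2$, each counted twice, are the non-zero eigenvalues of $\zeta^*\zeta$. If the distinct values among the $\lambda_\alpha$ occur $\mu_1,\dotsc,\mu_\ell$ times, the freedom in $U$ is exactly
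\[
U\to UW,\qquad W\in\Sp(2\mu_1)\times\dotsb\times\Sp(2\mu_\ell)\times\Un(N-2k).
\]
\end{lemma}

Let $u_1,v_1,\dotsc,u_k,v_k$ be the first $2k$ columns of $U$. For $\zeta\in\Omega_N$ we define, as in \cite{GS},
\begin{equation}\label{eq:spinors}
|z_a^\alpha\ra=\sqrt{\Lambda_\alpha}\begin{pmatrix}(u_\alpha)_a\\(v_\alpha)_a\end{pmatrix},\qquad\Lambda_\alpha=\frac{2\lambda_\alpha^2}{1-\lambda_\alpha^2}.
\end{equation}

\begin{proposition}\label{prop:spinors}
In the state $|\zeta\ra$,
\[
\la E_{ab}\ra=\delta_{ab}+\sum_{\alpha=1}^k\la z_a^\alpha|z_b^\alpha\ra,\qquad
\la F_{ab}\ra=\ov{\la\widetilde F_{ab}\ra}=\sum_{\alpha=1}^k\frac1{\lambda_\alpha}[z_a^\alpha|z_b^\alpha\ra .
\]
Moreover $\sum_a|z_a^\alpha\ra\la z_a^{\alpha'}|=\delta_{\alpha\alpha'}\Lambda_\alpha\one_2$, so each $\alpha$ labels a polyhedron of total area $\Lambda_\alpha$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:matrix} and Lemma \ref{lem:normal}, $\la E_{ab}\ra-\delta_{ab}$ and $\la F_{ab}\ra$ are the entries of
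\[
2n=\sum_\alpha\Lambda_\alpha\big(\ov u_\alpha u_\alpha^\tp+\ov v_\alpha v_\alpha^\tp\big),\qquad
2\zeta(\one-\zeta^*\zeta)^{-1}=\sum_\alpha\frac{\Lambda_\alpha}{\lambda_\alpha}\big(v_\alpha u_\alpha^\tp-u_\alpha v_\alpha^\tp\big),
\]
and $\widetilde F_{ab}=F_{ab}^\dagger$. The closure relations say that the columns of $U$ are orthonormal.
\end{proof}

The semi-classical regime is $\lambda_\alpha\to1$ for all $\alpha$. The area $\la\cA\ra=\sum_\alpha\Lambda_\alpha$ then diverges and the weights $1/\lambda_\alpha$ tend to $1$. To leading order, the expectation values are the sums of the classical observables of the $k$ polyhedra.

\subsubsection{Discrete and continuous families of polyhedra}

\begin{proposition}\label{prop:families}
Up to an $\SU(2)$ rotation of each polyhedron, the sets of spinors \eqref{eq:spinors} attached to $|\zeta\ra$ are parametrized by
\[
\big(\Sp(2\mu_1)\times\dotsb\times\Sp(2\mu_\ell)\big)\big/\SU(2)^{\times k}.
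\]
If the total areas $\Lambda_\alpha$ are distinct, the state determines the $k$ polyhedra. If two of them coincide, a continuum of different polyhedra occurs.
\end{proposition}

\begin{proof}
Giving the spinors amounts to giving the first $2k$ columns of $U$. By Lemma \ref{lem:normal}, the product of the $\Sp(2\mu_i)$ acts freely and transitively on the possible choices. Its block diagonal subgroup $\SU(2)^{\times k}$ rotates the polyhedra separately, and is the whole group when every $\mu_i$ equals $1$.

Now suppose that $\lambda_\alpha$ is repeated, so that the eigenspace $V$ of $\zeta\zeta^*$ for the eigenvalue $\lambda_\alpha^2$ has dimension at least $4$. By Appendix \ref{app:normal}, $u_\alpha$ can be any unit vector $u\in V$, with $v_\alpha=\zeta\ov u/\lambda_\alpha$. Choose $a$ such that the $a$-th basis vector of $\C^N$ has a non-zero projection $w$ on $V$. The face $a$ of the polyhedron $\alpha$ has area
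\[
\tfrac12\Lambda_\alpha\big(|w^*u|^2+|w^*v_\alpha|^2\big)=\tfrac12\Lambda_\alpha\big(|u^*w|^2+\lambda_\alpha^{-2}|u^*\zeta\ov w|^2\big).
\]
This is positive for $u$ parallel to $w$, and zero for $u$ orthogonal to both $w$ and $\zeta\ov w$. As the unit sphere of $V$ is connected, the area takes all the values in between.
\end{proof}

The last statement is the obstruction to coarse-graining. Here we keep the calculation of \cite{GS}, written with traces.

\begin{proposition}\label{prop:nogo}
If $k\ge2$, no polyhedron has normals satisfying \eqref{eq:normals} with $e_{ab}$ replaced by $\sum_\alpha\la z^\alpha_a|z^\alpha_b\ra$.
\end{proposition}

\begin{proof}
This matrix is $e=2n$, whose non-zero eigenvalues are the $\Lambda_\alpha$, each counted twice. Summing \eqref{eq:normals} over $a$ and $b$ would give
$0=\frac12\tr e^2-\frac14(\tr e)^2=\sum_\alpha\Lambda_\alpha^2-\big(\sum_\alpha\Lambda_\alpha\big)^2<0$.
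\end{proof}

\section*{Discussion}

We have recovered the main result of \cite{GS} from one scalar product and one completeness lemma, followed by linear algebra. The two equations defining $\SO^*(2N)$ have a direct meaning at each stage. For a frame, the form $S$ expresses the $\SU(2)$ invariance of the Gaussian and the form $\eta$ its normalizability. For the oscillators, they express the commutation relations and the reality conditions. Since the group is constructed first and the generators are obtained by differentiation, the questions of integrability and of a double cover never arise.

\medskip

As in \cite{GS}, the semi-classical statements concern expectation values. The lower bound in \eqref{eq:cv} shows that, at fixed $N$, the relative fluctuation of the total area does not vanish for large polyhedra, whatever the rank of $\zeta$. For rank $2$ this was pointed out in \cite{BGHY}.

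\medskip

The completeness of the coherent states was reduced to the case of two legs. We do not know whether a similar reduction is available for the $q$-deformed and Lorentzian extensions proposed in \cite{GS}.

\appendix

\section{Proof of Propositions \ref*{prop:matrix} and \ref*{prop:area}}\label{app:expect}

Let $R=(\one-\omega^*\zeta)^{-1}=\sum_m(\omega^*\zeta)^m$. Every term of $\zeta R$ and of $R\omega^*$ is a palindromic product of an odd number of antisymmetric matrices. Hence
\begin{equation}\label{eq:anti}
(\zeta R)^\tp=-\zeta R,\qquad(R\omega^*)^\tp=-R\omega^*=R\,\ov\omega,\qquad(\zeta R\omega^*)^\tp=\omega^*\zeta R=R-\one .
\end{equation}

\subsection{Proof of Proposition \ref*{prop:matrix}}

Equation \eqref{eq:derivative} holds for every complex $X$ of the form \eqref{eq:X}, because $e^{\tau X}Z_\zeta$ is a frame for small $\tau$. Differentiating $(Z_\omega|e^{\tau X}Z_\zeta)=\det(Z_\omega^*\eta e^{\tau X}Z_\zeta)^{-1}$ and using \eqref{eq:anti}, we get
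\begin{align*}
\frac{\la\omega|\widehat X|\zeta\ra}{\la\omega|\zeta\ra}
&=-\tr\big(RZ_\omega^*\eta XZ_\zeta\big)
=\tr\big[R\big(\kappa^\tp+\omega^*\kappa\zeta+\omega^*\beta-\gamma\zeta\big)\big]\\
&=\sum_{a,b}\Big(\kappa_{ab}(\one+2\omega^*\zeta R)_{ab}+\beta_{ab}(R\,\ov\omega)_{ab}+\gamma_{ab}(\zeta R)_{ab}\Big).
\end{align*}
Comparison with \eqref{eq:Xhat} gives the three formulas.

\subsection{Proof of Proposition \ref*{prop:area}}

We now take $\omega=\zeta$, so that $n=R-\one$. Since $s^{\cA}\psi_\zeta=\psi_{s\zeta}$, Lemma \ref{lem:overlap} gives
\begin{equation}\label{eq:total}
\la s^{\cA}\ra=\frac{\det(\one-\zeta^*\zeta)}{\det(\one-s\zeta^*\zeta)}=\det\big(\one+(1-s)n\big)^{-1}.
\end{equation}
In the same way, $s^{2\cA_a}$ multiplies the row $a$ and the column $a$ of $\zeta$ by $s$. Let $d$ be the $a$-th basis vector of $\C^N$. As $\zeta_{aa}=0$, the new label is $\zeta-(1-s)KL$, where $K=(d,\ \zeta d)$ is $N\times2$ and $L=\left(\begin{smallmatrix}d^\tp\zeta\\ d^\tp\end{smallmatrix}\right)$ is $2\times N$. Hence
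\[
\la s^{2\cA_a}\ra^{-1}=\det\big(\one+(1-s)R\zeta^*KL\big)=\det\big(\one_2+(1-s)LR\zeta^*K\big).
\]
By \eqref{eq:anti},
\[
LR\zeta^*K=\begin{pmatrix}(\zeta R\zeta^*)_{aa}&(\zeta R-\zeta)_{aa}\\(R\zeta^*)_{aa}&n_{aa}\end{pmatrix}=n_{aa}\one_2,
\]
which completes the proof of \eqref{eq:genfun}.

The function $(1+(1-s)\nu)^{-1}$ generates the geometric distribution with mean $\nu$ and variance $\nu(\nu+1)$. So $\cA$ is distributed as a sum of independent geometric variables whose means are the eigenvalues of $n$, and $2\cA_a$ as a sum of two such variables of mean $n_{aa}$. This gives the expectation values and the variances.

By Lemma \ref{lem:normal}, the non-zero eigenvalues of $n$ are the $\Lambda_\alpha/2$, each counted twice. The middle term of \eqref{eq:cv} is thus $\frac12\sum_\alpha\Lambda_\alpha^2/(\sum_\alpha\Lambda_\alpha)^2$, which lies between $\frac1{2k}$ and $\frac12$. For $k=1$, \eqref{eq:total} equals $\det(\one-\zeta^*\zeta)(1-s\lambda_1^2)^{-2}$ with $\lambda_1^2=\frac12\tr\zeta^*\zeta$, and its coefficient of $s^J$ is the stated probability.

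\section{Proof of Lemma \ref*{lem:normal}}\label{app:normal}

The antilinear map $Tw=\zeta\ov w$ satisfies
\begin{equation}\label{eq:T}
w^*Tw'=-w'^*Tw,\qquad T^2=-\zeta\zeta^*,\qquad\|Tw\|^2=w^*\zeta\zeta^*w .
\end{equation}
If $T\neq0$, take any unit eigenvector $u$ of $\zeta\zeta^*$ with eigenvalue $\lambda^2$, $\lambda>0$, and set $v=Tu/\lambda$. By \eqref{eq:T}, $v$ is a unit vector orthogonal to $u$, we have $Tv=-\lambda u$, and the orthogonal complement of $u$ and $v$ is stable under $T$. We repeat the construction in this complement until $T$ vanishes on what is left, where we choose any orthonormal basis. After ordering the pairs by decreasing $\lambda$, these vectors are the columns of a unitary matrix $U$ with $\zeta\ov U=UM$, that is $\zeta=UMU^\tp$. The eigenvalues are read from $\zeta^*\zeta=\ov UM^*MU^\tp$, so $M$ is determined by $\zeta$.

A unitary matrix $UW$ gives the same $\zeta$ exactly when $WMW^\tp=M$. Multiplying this equation by its adjoint yields $WMM^*W^*=MM^*$. So $W$ preserves the eigenspaces of the diagonal matrix $MM^*$, and is block diagonal with blocks $W_1,\dotsc,W_\ell,W_0$ of sizes $2\mu_1,\dotsc,2\mu_\ell,N-2k$. For such a matrix, $WMW^\tp=M$ says that $W_i\in\Sp(2\mu_i)$ for $i\ge1$, and imposes nothing on $W_0$.

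\end{document}
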